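\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}[1]{{\left|#1\right|}}
\newcommand{\pair}[1]{{\left\langle#1\right\rangle}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\mn}{\mathrm{min}}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{On the oracles that approximate minimal programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index is minimal if no smaller index computes the same partial function. Teutsch and Zimand proved that, in a numbering with the Kolmogorov property, no algorithm can label $k$ given indices as minimal or non-minimal and always get one label right. We determine exactly which oracles make this task possible: for every $k\ge2$, they are the oracles of PA degree relative to the halting problem. We also show that the task remains impossible, even with the halting problem as an oracle, when $k$ is a small constant fraction of the largest index allowed. Among oracles that compute the halting problem, our characterization extends to all acceptable numberings when $k=2$, but it fails for some acceptable numbering when $k=3$. Finally, in every acceptable numbering, an oracle can enumerate constant-size lists containing the minimal index of a given program if and only if it computes the jump of the halting problem.
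\end{abstract}

\section{The price of one correct answer}

Recognizing shortest programs is harder than solving the halting problem $K$. Blum~\cite{Blu67} showed that no infinite set of them can be enumerated, and Meyer~\cite{Mey72} showed that deciding which programs are shortest is exactly as hard as the jump $K'$. One may hope to pay less for a weaker service. Suppose we submit $k$ programs, receive a verdict on each, and ask only that one verdict be true. Teutsch and Zimand~\cite{TZ15} proved that in an optimal programming system no algorithm provides even this. In this paper we find out how much computational power it takes.

\begin{definition}
Let $\phi$ be a numbering, that is, a uniformly partial computable sequence $\phi_0,\phi_1,\dotsc$. We write $\mn_\phi(e)$ for the least $j$ with $\phi_j=\phi_e$, and $\MIN_\phi=\{e:\mn_\phi(e)=e\}$.
\end{definition}

\begin{definition}
A set $M$ is \emph{$(m,k)$-recursive in $A$} if some $A$-computable function assigns to each tuple of $k$ distinct numbers a tuple of labels in $\{0,1\}^k$, at least $m$ of which agree with the characteristic function of $M$.
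\end{definition}

\paragraph{Numberings.}
A numbering $\phi$ is \emph{computably bounded} if for every numbering $\psi$ there is a computable function $b$ such that each $\psi_e$ has a $\phi$-index below $b(e)$. It has the \emph{Kolmogorov property} if $b$ can always be taken linear. It is \emph{acceptable} if a $\phi$-index for $\psi_e$ can always be computed from $e$. Neither of the last two conditions implies the other~\cite{TZ15}.

Schaefer~\cite{Sch98} proved that $\MIN_\phi$ is not $(1,2)$-recursive when $\phi$ is acceptable, and asked about larger $k$. Teutsch and Zimand extended his theorem to computably bounded numberings, and they ruled out every $k$ for numberings with the Kolmogorov property. They also proved lower bounds on the size of computable lists containing $\mn_\phi(e)$. In particular, the size cannot be constant in any computably bounded numbering. Vereshchagin~\cite{Ver14} obtained the optimal bound $\Omega(e)$ for numberings with linearly bounded computable translations. These results raise the following question.

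\begin{question}
Relative to which oracles is $\MIN_\phi$ $(m,k)$-recursive? Which oracles produce constant-size lists for $\mn_\phi$?
\end{question}

\paragraph{Results and roadmap.}
An oracle $A$ is \emph{PA over $K$} if every $\{0,1\}$-valued partial $K$-computable function has a total $\{0,1\}$-valued $A$-computable extension. Such oracles lie strictly above $K$. They include $K'$, and by the low basis theorem~\cite{JS72} they also include sets whose jump is computable in $K'$. After developing some tools in Section~\ref{s:tools}, we prove our main results in Section~\ref{s:set}. Let $\phi$ have the Kolmogorov property, and let $1\le m\le k$.
\begin{itemize}
\item If $2m\le k$, then $\MIN_\phi$ is $(m,k)$-recursive in $A$ exactly when $A$ is PA over $K$. If $2m>k$, this happens exactly when $A$ computes $K'$ (Theorem~\ref{t:main}).
\item There is $\epsilon>0$ such that every $K$-computable labeling, for infinitely many $M$, gets all labels wrong on some $\lfloor\epsilon M\rfloor$ indices below $M$ (Theorem~\ref{t:long}). This is optimal up to the value of $\epsilon$.
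\end{itemize}
Each of these statements contains the theorem of Teutsch and Zimand on $(1,k)$-recursiveness. Sections~\ref{s:lists} and~\ref{s:general} treat more general numberings.
\begin{itemize}
\item If $\phi$ is computably bounded, then $A$ enumerates constant-size lists for $\mn_\phi$ exactly when $A$ computes $K'$ (Theorem~\ref{t:lists}). The corresponding theorem for the Kolmogorov complexity function, with $K$ in place of $K'$, is due to Beigel et al.~\cite{B06}.
\item If $\phi$ is computably bounded and $K\le_\T A$, then $\MIN_\phi$ is $(1,2)$-recursive in $A$ exactly when $A$ is PA over $K$ (Theorem~\ref{t:pairs}).
\item For some acceptable $\phi$, the set $\MIN_\phi$ is $(1,3)$-recursive in an oracle that computes $K$ but is not PA over $K$ (Theorem~\ref{t:triples}).
\end{itemize}
Thus acceptability cannot replace the Kolmogorov property in Theorem~\ref{t:main}. Webb~\cite{Webb26} recently found another dependence on the numbering: $\MIN_\phi$ need not be truth-table complete for acceptable $\phi$. Our last construction shares a Ramsey argument with his. We do not classify the oracles for an arbitrary acceptable numbering when $k\ge3$, and Theorem~\ref{t:triples} is not an answer to Schaefer's question, which allows no oracle.

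\paragraph{Notation and prerequisites.}
We write $\Phi^A_e$ for the $e$-th partial $A$-computable function, and a subscript $s$ denotes the part of an enumeration completed by stage $s$. For $\ell\le\omega$, let $Z_\ell$ be the zero function with domain $[0,\ell)$. We put $\omega+i=\omega$ in such subscripts. We use the following known facts, the last three in relativized form.
\begin{enumerate}[(F1)]
\item $\MIN_\phi$ is $K$-enumerable, uniformly in $\phi$. If $\phi$ is computably bounded, then $\MIN_\phi\equiv_\T K'$ \cite{Mey72,TZ15}.
\item If $M$ is $(m,k)$-recursive in $A$ and $2m>k$, then $M\le_\T A$ \cite{Tra63}.
\item If $A$ computes $K$ and a total function $g$ of finite range such that $g(e)\ne\Phi^K_e(e)$ whenever the latter is defined, then $A$ is PA over $K$ \cite{Joc89}.
\item Fix $k$. If from any $x_1,\dots,x_k$ the oracle $A$ can enumerate at most $k$ numbers, among them $\size{\{i:x_i\in B\}}$, then $B\le_\T A$ \cite{Kum92}.
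\end{enumerate}

\section{Proof techniques linking labels and minimal indices}\label{s:tools}

\paragraph{Warm up: an oracle that picks winners.}
Let $A$ be PA over $K$, and fix a $K$-enumeration of $\MIN_\phi$. The partial function which tells which of $x$ and $y$ is enumerated first has a total $A$-computable extension. Give label $1$ to the index that this extension picks, and label $0$ to the other. If both or neither are minimal, one label is right. If exactly one is minimal, both labels are right. Splitting a tuple into pairs shows that $\MIN_\phi$ is $(\lfloor k/2\rfloor,k)$-recursive in $A$, for every numbering $\phi$.

\medskip
For the converse we must make ordinary programs react to computations with oracle $K$. Given such a computation, let $t_s$ be the least $t\le s$ such that it halts within $t$ steps with oracle $K_t$, and $K_s$ agrees with $K_t$ on its queries. Let $t_s=s$ if there is no such $t$. This sequence is computable and nondecreasing, and we call its limit $t\le\omega$ the \emph{clock} of the computation. The clock is finite exactly when the computation halts with oracle $K$, and then it is at least the running time. The functions $Z_{t+i}$ are partial computable, uniformly in $i$ and the computation.

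\subsection{The sets consistent with a labeling}

Let $f$ label $k$-tuples and let $J$ be finite. Let $\F_f(J)$ consist of all $X\subseteq J$ such that, on each tuple of $k$ distinct elements of $J$, some label of $f$ agrees with $X$. If $f$ always labels one index correctly, then $\MIN_\phi\cap J\in\F_f(J)$. The family $\F_f(J)$ misses a pattern on every $k$-element set. By the Sauer--Shelah lemma~\cite{Sau72,She72}, it induces at most $\sum_{i<k}\binom ni$ subsets on any $n$ points. This observation is standard in frequency computation; see~\cite{KS95} for background. We need a weak form of Dudley's packing bound~\cite{Dud78}.

\begin{lemma}\label{l:net}
For every $k$ there is a constant $C_k$ with the following property. Given a rational probability measure $\mu$ on $J$ and a rational $0<\eta\le1$, one can compute from $f$ at most $C_k\eta^{-2k}$ sets, called \emph{centers}, such that every $X\in\F_f(J)$ satisfies $\mu(X\triangle Y)<\eta$ for some center $Y$.
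\end{lemma}

\begin{proof}
Take a maximal subfamily of $\F_f(J)$ with pairwise distances at least $\eta$, and suppose it has $t\ge3$ members. Draw $n=\lceil2\eta^{-1}\ln t\rceil$ independent points from $\mu$. The probability that some two members agree on all these points is at most $\binom t2e^{-\eta n}<1$. Hence $t\le(n+1)^k\le(4\eta^{-1}\ln t)^k$. Since $(\ln t)^k=O_k(\sqrt t)$, the bound follows.
\end{proof}

\subsection{The copying game}

An index stops being minimal if a smaller index copies it. The Kolmogorov property lets us do this to a constant fraction of an interval. The following game chooses the indices to copy so as to refute exponentially many guesses about $\MIN_\phi$ at once.

The game has parameters $c\ge2$ and $N$. Put
\[
p=\frac1{1200c^4},\qquad \delta=\frac p{72c},\qquad T=\frac N{4c},\qquad g=\frac N{36c},\qquad J=[N/2,\,2cN),
\]
where $N$ is a multiple of $36c$ with $\delta N\ge8$. The game enumerates $T$ \emph{copiers} $\psi_T,\dots,\psi_{2T-1}$ and $N$ \emph{baits} $\psi_N,\dots,\psi_{2N-1}$, all taking only the value $0$. It is \emph{sound} if each of these functions $\psi_e$ has a $\phi$-index below $ce$.

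A computable controller supplies a family $\X$ of at most $2^{\delta N/8}$ subsets of $J$, and may replace it at any stage. The first \emph{round} starts at stage $0$. A new round starts whenever $\X$ is replaced, and whenever an index in $J$ shows its first nonzero value. These conditions are checked at the beginning of each stage.

At the start of a round, choose $b$ above all arguments at which a copier or bait is defined so far. For $i<N$, extend the $i$-th bait to the zero function on $[0,b)\cup\{b+i\}$. At stage $s$ of the round, call $y\in J$ a \emph{follower} if $\phi_{y,s}$ extends $Z_b$ and has no nonzero value. The set $C$ of followers only grows during a round.

Whenever $\lfloor\size C/g\rfloor$ reaches a positive value that is new for this round, find a set $S\subseteq C$ such that
\begin{equation}\label{e:sample}
\size S\le \frac{T}{72c^2},\qquad\text{and}\qquad \size{X\cap S}\ge\delta N\ \text{ for all $X\in\X$ with $\size{X\cap C}\ge g$.}
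\end{equation}
For the rest of the round the members of $S$ are \emph{victims}. Each new victim $y$ receives a copier not yet used in this round, which is kept equal to $\phi_{y,s}$ until the round ends. This is possible because the copier's previous content lies in $Z_b$.

A set $S$ as in \eqref{e:sample} exists. Include each follower independently with probability $p$. The expected size is below $N/(600c^3)$, so the size bound $N/(288c^3)$ fails with probability below $1/2$. By Chernoff's inequality, the second condition fails with probability at most $2^{\delta N/8}e^{-\delta N/4}<1/2$. A round uses at most $\size J/g<72c^2$ such sets, so the copiers suffice.

Finally, the \emph{snapshot} at stage $s$ is the set of $y\in J$ such that $\phi_{y,s}$ equals a current bait and differs from $\phi_{z,s}$ for all $z<y$. Its members are followers.

\begin{lemma}[copying]\label{l:game}
The game has the following properties.
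\begin{enumerate}[\scshape (i)]
\item At every stage, each $X\in\X$ that contains at least $2g$ followers contains at least $\delta N$ victims.
\item Each round has at most $4cN+1$ different snapshots.
\item If the game is sound and $\X$ is replaced finitely often, then the followers, the victims and the snapshot stabilize. The final snapshot consists of at least $N/2$ minimal indices, and no final victim is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fewer than $g$ followers have appeared since the latest choice of $S$, so \eqref{e:sample} applied to $X$. For (ii), no bait extends another. Hence during a round each $y<2cN$ begins to equal a bait at most once, and ceases to do so at most once.

For (iii), there is a last round. Its $N$ baits are distinct finite functions with minimal indices below $2cN$. At least $N/2$ of these indices lie in $J$, and those form the final snapshot. Each final victim computes the same function as its copier, which has a $\phi$-index below $2cT=N/2$.
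\end{proof}

We will play a computable sequence of games, in which every value of $c$ occurs. We choose their values of $N$ successively, so that the intervals $[T,2N)$ are disjoint. Leaving the unused indices empty gives a single numbering $\psi$. If $\phi$ has the Kolmogorov property, there is a $c$ such that every $\psi_e$ with $e\ge1$ has a $\phi$-index below $ce$. \emph{All games with this parameter $c$ are sound.}

\subsection{Coding into the density of minimal indices}

The queues in the next proof adapt a device from Kummer's proof that the random strings are truth-table complete~\cite{Kum96}.

\begin{lemma}\label{l:gap}
Let $\phi$ have the Kolmogorov property and let $B$ be $K$-enumerable. There are a constant $c$ and a $K$-computable sequence of positive integers $M_x$ and sets $E_x\subseteq[0,M_x)$ such that, for all but finitely many $x$,
\[
x\in B\implies\size{\MIN_\phi\cap E_x}\ge\frac{M_x}{2c},\qquad
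x\notin B\implies\size{\MIN_\phi\cap E_x}\le\frac{M_x}{4c}.
\]
\end{lemma}

\begin{proof}
Computably assign a positive integer $c(n)$ to every $n\ge1$, using each value infinitely often. Put
\[
E(n,s)=\{y<c(n)2^{n+1}:Z_s\subseteq\phi_y\},\qquad h(n,s)=\big\lfloor\size{E(n,s)}/2^{n-1}\big\rfloor .
\]
Both are $K$-computable and nonincreasing in $s$, and $h(n,s)\le4c(n)$.

With oracle $K$ we build a queue for each pair $(c,h)$; nothing is ever removed from a queue. At stage $s$, consider each $n\le s$ that has not yet \emph{fired}. Append $n$ to queue $(c(n),h(n,s))$ if it is not already there. If its position in this queue belongs to $B_s$, then $n$ fires. Let $t(n)$ be the clock of the computation that waits for $n$ to fire, and define $\psi_{2^n+i}=Z_{t(n)+i}$ for $i<2^n$. Leave $\psi_0$ and $\psi_1$ empty.

Fix $c$ such that every $\psi_e$ with $e\ge1$ has a $\phi$-index below $ce$. Let $h$ be least such that queue $(c,h)$ is infinite. If the entry in position $x$ of this queue is $n$, appended at stage $s$, put $M_x=c2^{n+1}$ and $E_x=E(n,s)$. For all but finitely many $x$, this $n$ never enters a queue $(c,h')$ with $h'<h$. For such $x$, it fires if and only if $x\in B$.

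If $n$ fires, then $s\le t(n)<\omega$. The functions $Z_{t(n)+i}$ for $i<2^n$ are distinct and extend $Z_s$, so $E_x$ contains $2^n$ minimal indices. If $n$ never fires, then $h(n,s')=h$ for all $s'\ge s$, so fewer than $2^{n-1}$ elements of $E_x$ ever leave $E(n,s')$. The remaining elements all compute $Z_\omega$, and at most one of them is minimal.
\end{proof}

\section{Oracles that approximate $\MIN_\phi$}\label{s:set}

Lemma~\ref{l:gap} is useful only to an oracle that computes $K$. We first show that every approximating oracle does so.

\begin{lemma}\label{l:K}
If $\phi$ has the Kolmogorov property and $\MIN_\phi$ is $(1,k)$-recursive in $A$, then $K\le_\T A$.
\end{lemma}

\begin{proof}
Play a game for each pair $(c,n)$. Its controller starts with $\X=\emptyset$ and watches the count $a_s=\size{K_s\cap[0,n)}$. Whenever the count changes, it supplies the family of all earlier snapshots. There are at most $2cN+n+1$ rounds. By Lemma~\ref{l:game}(ii), the controller respects the size limit if we choose $N$ so that
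\[
(2cN+n+1)(4cN+1)\le2^{\delta N/8}.
\]
Fix $c$ for which the games are sound, and let $f\le_\T A$ be the given labeling.

In game $(c,n)$, call a number $a$ \emph{confirmed} if there are a stage $s$ with $a_s=a$ and a set $X\in\F_f(J)$ such that the snapshot $P$ at stage $s$ has at least $N/2$ elements, $P\subseteq X$, and $X$ contains no victim of stage $s$. The set $D_n$ of confirmed numbers is $A$-enumerable uniformly in $n$. Lemma~\ref{l:game}(iii), with $X=\MIN_\phi\cap J$, shows that the true count is confirmed. Thus
\[
\max D_n=\size{K\cap[0,n)}.
\]

We claim that $\size{D_n}$ is bounded independently of $n$. Choose witnesses $P_a$ and $X_a$ for every $a\in D_n$. If $a<a'$, then $P_a$ belongs to $\X$ at the stage which confirms $a'$. Since $P_{a'}$ consists of followers at that stage, Lemma~\ref{l:game}(i) gives
\begin{equation}\label{e:far}
\size{P_a\cap P_{a'}}\ge\frac N{18c}\implies\size{X_a\setminus X_{a'}}\ge\delta N.
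\end{equation}
Apply Lemma~\ref{l:net} with the uniform measure on $J$ and $\eta=\delta/(4c)$, and assign each $a$ to a center close to $X_a$. The number of centers is bounded in terms of $c$ and $k$. If $a\ne a'$ share a center, then $\size{X_a\triangle X_{a'}}<\delta N$, so $\size{P_a\cap P_{a'}}<N/(18c)$ by \eqref{e:far}. If $6c$ numbers shared a center, the union of their snapshots would have size at least
\[
6c\cdot\frac N2-\binom{6c}2\frac N{18c}>2cN>\size J.
\]
This proves the claim.

We finish with the argument of the nonspeedup theorem~\cite{BGGO93}. Let $d=\limsup_n\size{D_n}$, and fix $n_0$ such that $\size{D_n}\le d$ for all $n\ge n_0$. Given $x$, use $A$ to find $n>\max(x,n_0)$ for which $d$ elements of $D_n$ appear. The largest of them is $\size{K\cap[0,n)}$. Enumerating that many elements of $K\cap[0,n)$ decides whether $x\in K$.
\end{proof}

\begin{theorem}\label{t:main}
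Let $\phi$ have the Kolmogorov property, let $1\le m\le k$, and let $A$ be any oracle.
\begin{enumerate}[\scshape (i)]
\item If $2m\le k$, then $\MIN_\phi$ is $(m,k)$-recursive in $A$ if and only if $A$ is PA over $K$.
\item If $2m>k$, then $\MIN_\phi$ is $(m,k)$-recursive in $A$ if and only if $K'\le_\T A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from (F1) and (F2), and the warm-up proves one direction of (i). For the other, let $f\le_\T A$ label at least one of any $k$ indices correctly. Then $K\le_\T A$ by Lemma~\ref{l:K}. Apply Lemma~\ref{l:gap} to
\[
B=\{\pair{e,i}:\Phi^K_e(e)\text{ is defined and bit $i$ of its value is }1\},
\]
and fix $r$ with $C_k(8cr)^{2k}<2^r$.

Given $e$, let $x_i=\pair{e,i}$ for $i<r$. Let $J$ be the union of the intervals $[0,M_{x_i})$, and let $\mu$ be the average of the uniform measures on them. With oracle $A$, compute the centers of Lemma~\ref{l:net} for $\eta=1/(8cr)$. Associate with each center $Y$ the $r$-bit number whose bit $i$ is $1$ exactly when $\size{Y\cap E_{x_i}}>3M_{x_i}/(8c)$. There are fewer than $2^r$ centers, so we can choose a number $g(e)<2^r$ associated with none.

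Some center is within $\eta$ of $\MIN_\phi\cap J$. For every $i$, it differs from $\MIN_\phi$ in fewer than $M_{x_i}/(8c)$ places below $M_{x_i}$. So for all but finitely many $e$, its number has the bits $B(x_0),\dots,B(x_{r-1})$, and hence $g(e)\ne\Phi^K_e(e)$. Correct the finitely many exceptions and apply (F3).
\end{proof}

The copying game also lets the number of indices grow.

\begin{theorem}\label{t:long}
Let $\phi$ have the Kolmogorov property. There is $\epsilon>0$ such that the following holds for every $K$-computable function $f$ that labels tuples of all lengths. For infinitely many $M$, there is a tuple of $\lfloor\epsilon M\rfloor$ distinct indices below $M$ on which every label of $f$ is wrong about $\MIN_\phi$.
\end{theorem}

\begin{proof}
For each $c$, compute a rational $\epsilon\in(0,1/2)$ with $2cH(\epsilon)<\delta/8$, where $H$ is the binary entropy function. Play a game for each triple $(c,e,n)$, with $N\ge n$. Put $M=2cN$ and $k=\lfloor\epsilon M\rfloor$, taking $N$ large enough that $k\ge1$. At stage $s$, let $f_s$ be the labeling of the $k$-tuples from $J$ obtained by running $\Phi_e$ for $s$ steps with oracle $K_s$. Use zeros when no tuple of labels is returned. The controller supplies $\F_{f_s}(J)$, replacing it only when it changes. Its size is at most
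\[
\sum_{i<k}\binom Mi\le2^{H(\epsilon)M}\le2^{\delta N/8}.
\]

Fix $c$ for which the games are sound; this fixes $\epsilon$. If $f=\Phi_e^K$, then in each game $(c,e,n)$ the family settles on $\F_f(J)$. By Lemma~\ref{l:game}(iii), $\MIN_\phi\cap J$ contains at least $N/2\ge2g$ final followers and no final victim. By Lemma~\ref{l:game}(i), it does not belong to $\F_f(J)$. Hence $f$ gets all labels wrong on some $k$-tuple from $J$.
\end{proof}

\section{Oracles that approximate $\mn_\phi$}\label{s:lists}

If $\phi$ is computably bounded, a construction of a numbering $\psi$ may assume that it knows a computable function $b$ such that each $\psi_e$ has a $\phi$-index below $b(e)$. To justify this, run the construction with the $d$-th partial computable function in place of $b$, stalling if a needed value diverges. Place the resulting functions in column $d$ of a single numbering, and let $h$ be a computable bound for that numbering. By the recursion theorem, for some $d$ the $d$-th partial computable function is $e\mapsto h(\pair{d,e})$.

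The next proof codes a count into the size of a minimal index, in the spirit of the theorem of Beigel et al.~\cite{B06} on Kolmogorov complexity.

\begin{theorem}\label{t:lists}
Let $\phi$ be computably bounded and let $k\ge1$. There are uniformly $A$-enumerable sets $L(e)$ with $\size{L(e)}\le k$ and $\mn_\phi(e)\in L(e)$ for all $e$ if and only if $K'\le_\T A$.
\end{theorem}

\begin{proof}
The oracle $K'$ computes $\mn_\phi$. Conversely, suppose the lists exist. We apply (F4) twice.

\medskip\noindent\textit{Step 1: $K\le_\T A$.}
Let $e(v)$ be the first index found with $\phi_{e(v)}(0)=v$. Fix a tuple $x_1,\dots,x_k$, and put $b_{-1}=0$ and $M_{-1}=1$. For $j=0,\dots,k$, reserve $M_j=M_{j-1}+b_{j-1}$ fresh $\psi$-indices, called \emph{tier $j$}. Choose $b_j>b_{j-1}$ so that their functions have $\phi$-indices below $b_j$. Call $v$ \emph{$j$-free} at stage $s$ if no $y<b_{j-1}$ has $\phi_{y,s}(0)=v$. At most $b_{j-1}$ numbers fail to be $j$-free.

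Start in phase $k$, with $V_k=[0,M_k)$. At the start of phase $j$, let the indices of tier $j$ begin to copy the functions $\phi_{e(v)}$ for $v\in V_j$. When one more entry of the tuple is seen in $K$, choose $M_{j-1}$ members of $V_j$ that are still $j$-free, call this set $V_{j-1}$, and begin phase $j-1$.

With oracle $A$, enumerate the number $k-j$ if at some stage of phase $j$, for every $j$-free $v\in V_j$, an element of $[b_{j-1},b_j)$ has appeared in $L(e(v))$. This happens in the last phase, because each $v\in V_j$ that stays $j$-free has $\mn_\phi(e(v))$ in that interval. So the true count is enumerated. If all $k+1$ numbers were enumerated, the member $v$ of $V_0$ would have been $j$-free throughout each phase $j$. Then $L(e(v))$ would meet $k+1$ disjoint intervals, which is impossible.

\medskip\noindent\textit{Step 2: $K'\le_\T A$.}
Given $x_1,\dots,x_k$, let $t_i$ be the clock of a computation that halts exactly when at least $i$ entries lie in $K'$. For a sequence $w=(w_1,\dots,w_j)$ with $j\le k$, let $g_w$ have $i$-th column $Z_{t_i+w_i}$ for $1\le i\le j$, and $i$-th column $Z_\omega$ for $j<i\le k$. It is undefined elsewhere. Put $b_{-1}=0$, let $V_0$ contain only the empty sequence, and put $V_j=V_{j-1}\times[0,(k+2)b_{j-1})$ for $j\ge1$. Here $b_j>b_{j-1}$ is computed so that each $g_w$ with $w\in V_j$ has a $\phi$-index below $b_j$.

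Enumerate $j\le k$ if for some $s$ the following hold, where agreement includes agreement about divergence.
\begin{enumerate}[(a)]
\item For each $v\in V_k$, the functions $g_v$ and $g_{v\rest j}$ agree below $s$.
\item No two of the functions $g_w$ with $w\in V_j$ agree below $s$.
\item For each $e<b_k$, the list $L(e)$ contains the least $y$ such that $\phi_y$ and $\phi_e$ agree below $s$.
\end{enumerate}
By Step 1, this is an $A$-enumeration. The true count satisfies (a)--(c) for all large $s$.

For $v\in V_k$, fix an index $e_v<b_k$ of $g_v$. Suppose $j$ is enumerated. The index $y$ that (c) supplies for $e_v$ is below $b_j$, by (a). Different values of $v\rest j$ give different $y$, by (a) and (b). Hence $L(e_v)$ meets $[b_{j-1},b_j)$ for at least a fraction $(k+1)/(k+2)$ of all $v\in V_k$. If every $j\le k$ were enumerated, these lists would have average size at least $(k+1)^2/(k+2)>k$, a contradiction.
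\end{proof}

\section{$\MIN_\phi$ without the Kolmogorov property}\label{s:general}

\subsection{Pairs}

\begin{theorem}\label{t:pairs}
Let $\phi$ be computably bounded and let $K\le_\T A$. Then $\MIN_\phi$ is $(1,2)$-recursive in $A$ if and only if $A$ is PA over $K$.
\end{theorem}

\begin{proof}
The warm-up gives one direction. For the other, let $f\le_\T A$ label one index of each pair correctly. We may assume $K'\not\le_\T A$, so that $\MIN_\phi\not\le_\T A$.

We begin with an idea of Schaefer~\cite{Sch98}. The set $D=\MIN_\phi\cup\{y:\phi_y\text{ is finite}\}$ is $K$-enumerable. Moreover, $K$ can decide whether a member of $D$ is minimal, since it can find the graph of a finite function and test other programs for equality with it. If for each $x$ there were a $y\in D\setminus\{x\}$ mislabeled by $f(x,y)$, then $A$ could find such a $y$ and read off the status of $x$. So for some $x$ there is none. This yields a set $R\le_\T A$ that agrees with $\MIN_\phi$ on $D$.

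For all $m$, $e$ and $i\in\{0,1\}$ we build a \emph{gadget} of two functions $\alpha$ and $\beta$. As in Section~\ref{s:lists}, we know a number $b$ such that both have $\phi$-indices below $b$. The gadget is \emph{frozen} if $\Phi^K_e(e)\in\{i,2\}$. Whenever the approximation to the clock for this event increases, define $\alpha$ at one more argument. In addition, whenever some $\phi_{y,s}$ with $y<b$ is compatible with the current $\alpha$ and is defined at a point $z$ outside its domain, put $\alpha(z)=\phi_y(z)+1$. The second rule acts at most $b$ times, so $\alpha$ is finite exactly when the gadget is frozen. Let $\beta=\alpha_t$, where $t$ is the clock for the event $m\in K'$, and $\alpha_\omega=\alpha$.

With oracle $A$ we can compute
\[
U=\{y<b: y\in R\text{ and $\phi_y$ is compatible with }\alpha\}.
\]
Every $y\in U$ has $\phi_y\subseteq\alpha$, and $U$ contains the minimal indices of $\alpha$ and $\beta$. Call the gadget \emph{full} if $U\subseteq\MIN_\phi$. A frozen gadget is full, since then $U\subseteq D\cap R$.

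From a gadget that is full but not frozen, $A$ can decide whether $m\in K'$. Indeed, it can find $u$ such that the functions $\phi_y\cap\alpha_u$ for $y\in U$ are distinct. If $m\in K'$, then $\beta$ is finite and $\alpha$ is not, so $\beta\cap\alpha_u\ne\alpha_u$ and $t<u$. Conversely, $t<u$ implies $m\in K'$, and $K$ decides whether $t<u$.

Given $m$ and $e$, let $U_0$ and $U_1$ be the sets of the two gadgets. For each pair of distinct indices in $U_0\times U_1$ labeled $(1,1)$, find a minimal member of the pair and delete it. Deleting minimal indices does not affect fullness. Define $g_m(e)$ by the first applicable case.
\begin{itemize}
\item If a remaining pair is labeled $(0,0)$, put $g_m(e)=2$. The gadgets are not both full.
\item If every remaining $y\in U_1$ has a remaining $x\in U_0$ with $x=y$ or $f(x,y)=(0,1)$, put $g_m(e)=0$. If gadget $0$ is full, so is gadget $1$.
\item Otherwise some remaining $y\in U_1$ has $f(x,y)=(1,0)$ for all remaining $x\in U_0$. Put $g_m(e)=1$. If gadget $1$ is full, so is gadget $0$.
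\end{itemize}
Suppose $\Phi_e^K(e)=g_m(e)=v$. Then $v\ne2$, since otherwise both gadgets would be frozen and hence full. So gadget $v$ is frozen, and gadget $1-v$ is full but not frozen. If every $m$ had such an $e$, then $A$ could search for it and would compute $K'$. Therefore some $g_m$ satisfies the hypothesis of (F3).
\end{proof}

\subsection{Triples}

\begin{theorem}\label{t:triples}
There are an acceptable numbering $\phi$ and a set $R$ such that $\MIN_\phi$ is $(1,3)$-recursive in $R$ and $R\oplus K$ is not PA over $K$.
\end{theorem}

The proof occupies the rest of the paper. The set $R$ will say \emph{where} minimal indices can appear. The construction will impose enough order on \emph{when} they appear to permit one correct label out of three. The freedom left in their positions lets us keep $R\oplus K$ from being PA over $K$.

\paragraph{Blocks and layouts.}
Fix an acceptable numbering $\psi$. Let $\phi_0$ be empty, and divide the positive integers into consecutive finite \emph{blocks}. If block $j$ starts at $L=L_j$, put
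\[
Q=j2^L+1,\qquad D=L!\,Q\,(L+6)+1,\qquad P=20LD+8.
\]
The block consists of $L!$ intervals called \emph{rows}, one for each ordering $\pi$ of $\{0,\dots,L-1\}$, followed by one index $e_j$. The row length $r_0\ge QP$ is computable from $j$ and $L$ and is specified later. We set $\phi_{e_j}=\psi_j$, which makes $\phi$ acceptable.

A \emph{layout} of the block divides each row into $Q$ intervals called \emph{segments}. Each segment comes with a $P$-element subset containing its least element, called its \emph{staff}. Each segment is marked \emph{active} or \emph{retired}, and at least one segment of the block is active.

\begin{lemma}\label{l:real}
Given $\phi_0,\dots,\phi_{L-1}$ and a computable sequence of layouts $\Lambda_1,\Lambda_2,\dots$, one can effectively define $\phi$ on block $j$, by a process that passes through finitely or infinitely many \emph{periods} $0,1,2,\dots$, so that the following hold.
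\begin{enumerate}[\scshape (i)]
\item If there are infinitely many periods, then $e_j$ is not minimal, and neither is any index that lies in an active segment of $\Lambda_n$ for infinitely many $n$.
\item Suppose a segment is retired, with the same staff, in all $\Lambda_n$ with $n\ge n_0\ge1$, and period $n_0+1$ begins. Then the segment contains exactly four minimal indices, all in its staff.
\item Suppose $n\ge1$ is the last period. Then $e_j$ is not minimal, and each segment of $\Lambda_n$ contains exactly four minimal indices. Each of them lies in the staff of that segment or in the staff of an active segment of $\Lambda_{n-1}$.
\end{enumerate}
With oracle $K$ one can uniformly find the minimal indices of a segment as in \textup{(ii)}, and those of a block that has a last period.
\end{lemma}

\begin{proof}
Let $\sigma_t$ consist of the first $t$ pairs enumerated into the graph of $\psi_j$, and let $\ell_s$ be the number of pairs enumerated by stage $s$, with $\ell_0=0$. Each index $x$ in a row has a nondecreasing \emph{level}, initially $0$. When its level at stage $s$ is $t$, we have $\phi_{x,s}=\sigma_t$. Level $t$ is \emph{blocked} at stage $s$ if $\phi_{y,s}=\sigma_t$ for some $y<L$. At most $L$ levels are blocked at a time, and each level changes its status at most $2L$ times. An index \emph{looks minimal} if it is the least row index at an unblocked level. If its level converges, then it eventually always looks minimal or eventually never does, according to whether it is minimal.

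\smallskip\noindent\textit{Periods.}
Period $0$ begins at stage $0$. Let $p_n$ be the value of $\ell_s$ when period $n$ begins. Period $n+1$ begins at the first later stage $s$ at which $\ell_s\ge p_n+D$ and some $\phi_{y,s}$ with $y<L$ agrees with $\sigma_{\ell_s}$ on all arguments below $n$. By the pigeonhole principle, there are infinitely many periods exactly when $\psi_j$ is infinite and equals some $\phi_y$ with $y<L$. Moreover, during period $n$ the level $\ell_s$ is unblocked whenever $\ell_s\ge p_n+D$.

\smallskip\noindent\textit{Runners.}
For $n\ge1$, choose $z_n$ in the staff of an active segment of $\Lambda_n$, avoiding the two least staff members of every segment of $\Lambda_n$ and $\Lambda_{n+1}$. This is possible since $P>2Q+2$. Throughout period $n$, keep $z_n$ at level $\ell_s$. If $z_{n-1}$ exists and differs from $z_n$, keep it at level $p_n$. These are the \emph{runners} of period $n$.

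\smallskip\noindent\textit{Zones.}
A segment of $\Lambda_n$ is \emph{kept} if $n\ge3$ and it is retired, with the same staff, in $\Lambda_{n-2}$, $\Lambda_{n-1}$ and $\Lambda_n$. It then contains no runner of period $n-1$ or $n$, and it simply continues its work from period $n-1$.

At the start of period $n\ge1$, give every other segment of $\Lambda_n$ its own \emph{zone} of $L+6$ consecutive levels strictly between $p_{n-1}$ and $p_n$. There is room for disjoint zones by the choice of $D$. Move the second staff member to the top of the zone, and all other non-runners of the segment to the bottom. These moves raise levels, because every row index other than $z_{n-1}$ had level at most $p_{n-1}$. Call the first two staff members \emph{keepers}, and call the other staff members, apart from runners, \emph{reserves}.

At each stage, let $a\le4$ be the number of keepers and runners in the segment that look minimal. The interior of the zone has at least four unblocked levels. Keep one reserve on each of the lowest $4-a$ of them, and leave the rest of the interior empty. Whenever this set of levels changes, move the present occupants to the top of the zone and take fresh reserves from the bottom. Only keepers can look minimal at the bottom or the top. Thus exactly four elements of the segment look minimal at every stage.

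The reserves suffice. A change requires a change in the status of a level in the zone, a change in the status of a level in $[p_n,p_n+D)$, or a move of $z_n$ from a level in that interval. The last two kinds are irrelevant to a segment without runners. Hence at most $2L(L+6)+2LD+D\le5LD$ changes occur while the segment uses one zone, and $4(5LD+1)=P-4$ reserves are enough.

\smallskip\noindent\textit{Verification.}
In (i), the indices in question compute $\psi_j$, which has an index below $L$. In (ii), the segment has a fixed zone and no runners from period $n_0+1$ on, so its levels converge. In (iii), $z_n<e_j$ computes $\psi_j$, and the levels of all other row indices converge. If $\psi_j$ is finite, so does the level of $z_n$. If $\psi_j$ is infinite, it has no index below $L$, so $z_n$ is minimal and eventually always looks minimal.

Thus in (ii) and (iii) the set of indices that look minimal converges to the set of minimal ones, and $K$ computes the limit. Finally, if period $0$ is the last, then all row indices compute the empty function and $\psi_j$ is finite, so $K$ again finds the minimal indices of the block.
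\end{proof}

\paragraph{States and operations.}
We will fix sizes $r_0\ge r_1\ge\dots\ge r_{Q-1}=QP$. A \emph{state} of the block includes a counter $i<Q$ and a sequence $\tau$ of distinct numbers below $L$. Row $\pi$ is \emph{open} if $\tau$ is an initial part of $\pi$. Every other row is divided into $Q$ retired segments. An open row starts with $i$ retired segments. The rest of it contains a \emph{pool} $H_\pi$ of $r_i$ indices, including the first index of that rest.

A state determines a layout. In an open row, the staffs of the $Q-i$ active segments are the first $Q-i$ consecutive groups of $P$ pool elements, and each active segment starts at its first staff member. Initially $i=0$, $\tau$ is empty, and each pool is a whole row. There are two operations.
\begin{description}
\item[\normalfont\textit{Advance.}] Extend $\tau$, and retire all active segments of the rows that cease to be open.
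\item[\normalfont\textit{Thin.}] This is allowed if $i<Q-1$. In every open row, choose a new pool $H'_\pi\subseteq H_\pi$ of size $r_{i+1}$ that avoids the first $P$ elements of $H_\pi$. Retire the interval $[\min H_\pi,\min H'_\pi)$ with those $P$ elements as its staff. Increase $i$ by one.
\end{description}
Some row is always open. Operations preserve retired segments and their staffs, and all other staff members in later states belong to the present pools.

A program with oracle $K$, the \emph{planner}, will issue a sequence of operations on the blocks. Let $k_1,k_2,\dots$ enumerate $K$ without repetition. Run the planner for $n$ steps with oracle $\{k_1,\dots,k_n\}$, stopping early at a query $\ge k_n$ or at an illegal operation. Let $\gamma_n$ be the resulting sequence of operations. Every finite legal initial part of the true sequence is an initial part of almost all $\gamma_n$. Also, infinitely many $\gamma_n$ are initial parts of the true sequence, since this holds whenever $k_n<k_{n'}$ for all $n'>n$.

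Define $\phi$ block by block using Lemma~\ref{l:real}, where $\Lambda_n$ is the layout of the block after $\gamma_n$. This produces an acceptable numbering uniformly from any program for the planner. By the recursion theorem, the planner may use the sequence $(\gamma_n)$ and the numbering $\phi$ obtained from its own program.

\paragraph{Candidates.}
The planner works in steps $u=1,2,\dots$. It maintains for block $j$ a nonempty family $\R_j$ of subsets of the block, which are the candidates for the part of $R$ in it. It \emph{updates} a block after every operation on it, and also at other times, as follows.

Find $n_0\ge u$ such that all $\gamma_n$ with $n\ge n_0$ extend the operations issued so far, and ask whether period $n_0+1$ of the block ever begins. The oracle $K$ can do both.
\begin{itemize}
\item If it does not, compute the set of minimal indices of the block, and make this set the only member of $\R_j$. The block is now \emph{finished}, and the planner never touches it again.
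\item If it does, compute the minimal indices of the retired segments by Lemma~\ref{l:real}(ii). Let $\R_j$ consist of all subsets of the rows that agree with $\MIN_\phi$ on the retired segments and have, in the rest of each open row, exactly $4(Q-i)$ elements, all in the pool.
\end{itemize}

The family $\R_j$ only shrinks. This is clear from the operations and Lemma~\ref{l:real}(ii) as long as the block stays unfinished. For the update that finishes it, consider the preceding update, if there was one. The last period $n$ satisfies $n-1\ge n_0$ for the number $n_0$ found then. So both $\Lambda_{n-1}$ and $\Lambda_n$ arise by operations from the state at that time. By Lemma~\ref{l:real}(iii), each row has $4Q$ minimal indices, and those outside the segments retired at that time lie in the pools of that time. Hence the set of minimal indices of the block belonged to $\R_j$.

We now fix the sizes $r_i$, so that one thinning can make $\R_j$ monochromatic for any given coloring with at most $(2j)^{2^L}$ colors. Consider the members of $\R_j$ that have exactly four elements among the first $P$ elements of each pool. There are at most $P^{4L!}$ ways to choose these quadruples. Each way induces a coloring of the tuples that select, in each open row, $4(Q-i-1)$ elements from the rest of the pool. The finite product Ramsey theorem~\cite{GRS90} says that, if the pools are large enough, there are subsets $H'_\pi$ of any prescribed size on which all these colorings are constant. For $i=Q-2,\dots,0$, compute $r_i$ large enough for the prescribed size $r_{i+1}$. Thin to the sets $H'_\pi$ and update. The update either fixes all the quadruples or finishes the block. In both cases $\R_j$ becomes monochromatic. We call this \emph{homogenizing} the block; a finished block needs no action.

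\paragraph{The planner.}
The planner also defines a $\{0,1\}$-valued partial function $\theta$. Identify $\R_{\le n}=\R_0\times\dots\times\R_n$ with a family of subsets of blocks $0,\dots,n$, and write $X\rest e$ for the part of $X$ in blocks $0,\dots,e$. At step $u$, say that $e\le n$ \emph{threatens} $X\in\R_{\le n}$ if $\theta(e,X\rest e)$ is still undefined and $\Phi_e^{X\oplus K}(e,X\rest e)$ halts within $u$ steps with value $0$ or $1$, querying $X$ only below $L_{n+1}$.

At step $u$, the planner first runs a fixed $K$-enumeration of $\MIN_\phi$ for $u$ steps. In each unfinished block $j\le u$, it advances $\tau$ to the list of minimal indices below $L_j$ found so far, in order of appearance, and updates the block.

Next it looks for the least $n\le u$ such that every member of $\R_{\le n}$ is threatened. If there is none, the step ends. Otherwise it colors each $X\in\R_{\le n}$ by $(e,v)$, where $e$ is the least threat to $X$ and $v$ is the value of its computation. It then removes the dependence of this coloring on the blocks from the top down, as in the constructions of Lachlan~\cite{Lac75} and Webb~\cite{Webb26}.

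For $j=n,n-1,\dots$, the invariant is that the color of each remaining $X\in\R_{\le n}$ depends only on $X\rest j$ and has $e\le j$. If some $X$ has color $(j,v)$, the planner defines $\theta(j,X\rest j)=1-v$ and ends the step. Otherwise all colors have $e<j$. Each member of $\R_j$ then induces a map from $\R_{\le j-1}$ to at most $2j$ colors. The planner homogenizes block $j$ using these maps as colors, which gives the invariant for $j-1$. The step ends at $j=0$ at the latest.

All operations are legal. A step thins block $j$ at most once, and only when some $\theta(e,X\rest e)$ with $e<j$ is undefined; it then goes on to define such a value. There are at most $j2^{L_j}=Q-1$ such arguments.

Each $\R_j$ eventually stabilizes. Let $\R$ be the product of the final families, viewed as a nonempty compact class of sets. The next two lemmas complete the proof of Theorem~\ref{t:triples}.

\begin{lemma}
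For some $R\in\R$, the oracle $R\oplus K$ is not PA over $K$.
\end{lemma}

\begin{proof}
Suppose not. Since $\theta$ is partial $K$-computable, each $R\in\R$ has an $e$ such that $\Phi_e^{R\oplus K}$ is a total $\{0,1\}$-valued extension of $\theta$. The value $\theta(e,R\rest e)$ is never defined. For if it were defined as $1-v$ in a step working with $\R_{\le n}$, then $R\rest n$ would have color $(e,v)$ by the invariant, and so $\Phi_e^{R\oplus K}(e,R\rest e)=v$.

Each of the computations $\Phi_e^{R\oplus K}(e,R\rest e)$ halts. By compactness, there is an $n$ such that at all sufficiently late steps every member of $\R_{\le n}$ is threatened. Each such step defines $\theta$ at a new argument $(e,Y)$, where $e\le n$ and $Y$ is a subset of blocks $0,\dots,e$. There are only finitely many such arguments, a contradiction.
\end{proof}

\begin{lemma}
$\MIN_\phi$ is $(1,3)$-recursive in every $R\in\R$.
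\end{lemma}

\begin{proof}
On a finished block, $R$ agrees with $\MIN_\phi$. Suppose block $j$ is never finished. Its updates show that it has infinitely many periods. Its state stabilizes, with a counter $i_j$ and a sequence $\tau_j$ that lists all of $\MIN_\phi\cap[0,L_j)$. The final layout occurs as $\Lambda_n$ infinitely often. By Lemma~\ref{l:real}(i), all minimal indices of the block lie in its retired segments, where $R$ agrees with $\MIN_\phi$.

For $y\in R$ in a row, let the \emph{rank} of $y$ be the number of elements of $R$ in that row that are at most $y$. We have shown that $R$ contains every positive minimal index, and that for $y\in R$ in a block $j$ that is never finished,
\begin{equation}\label{e:hole}
y\notin\MIN_\phi\iff\text{the row of $y$ extends $\tau_j$ and $y$ has rank greater than }4i_j.
\end{equation}

Let three indices be given. The index $0$ is minimal, a positive index outside $R$ is not, and an index $e_j$ in $R$ is minimal. If one of these cases occurs, we know a correct label. So assume that all three are members of $R$ lying in rows. Let $j$ be the highest block that contains one of them. Among those in block $j$, choose $x$ of least rank, and let $\pi$ be its row.

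For each of the other two indices $y$, compute a number $t(y)\le\infty$ as follows. If $y<L_j$, let $t(y)$ be the least $t$ such that $y$ occurs in $\pi\rest t$. If $y$ is in block $j$, let $t(y)$ be the least $t$ such that the row of $y$ does not extend $\pi\rest t$, or $\infty$ if there is none. Name the two indices $y$ and $z$ so that $t(y)\le t(z)$, and give $x,y,z$ the labels $1,1,0$.

Suppose the label of $x$ is wrong. Then block $j$ is never finished, $\tau_j$ is an initial part of $\pi$, and all the given indices in block $j$ have rank greater than $4i_j$. By \eqref{e:hole} and the meaning of $\tau_j$, the index $y$ is minimal exactly when $t(y)\le\size{\tau_j}$, and likewise for $z$. So if the label of $y$ is also wrong, then $z$ is not minimal and its label is right.
\end{proof}

\end{document}
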